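\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\N}{\mathbb N}
\newcommand{\bits}{\{0,1\}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\GS}{\mathcal G_{\mathcal S}}

\title{Block Rigidity without Segregators:\\ A Short Proof of the Mittal--Raz Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mittal and Raz that a strong multiplayer parallel repetition conjecture implies super-linear lower bounds for multi-tape Turing machines with advice. The core of that result is unconditional: block-rigid functions cannot be computed in linear time. The original proof rests on the block-respecting simulation of Hopcroft, Paul and Valiant and on the segregator theorem of Paul, Pippenger, Szemer\'edi and Trotter. We replace both by a count of the tape cells that the machine visits. The argument takes about a page. It gives the lower bound $\Omega(nk\log^*k)$ for $k$ blocks of $n$ bits, with no condition relating $k$ to $n$.

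Separately, we show by a short coding argument that the conjecture is false. This proves the conditional theorem in the one case that a direct argument cannot reach, namely total functions and non-constructible time bounds. It does not affect the unconditional theorem.
\end{abstract}

\section{Introduction}

We revisit the connection, found by Mittal and Raz~\cite{MR21}, between parallel repetition, block rigidity and the running time of non-uniform Turing machines. All proofs below are self-contained.

\subsection{Super-Linear Lower Bounds for Turing Machines}

Hopcroft, Paul and Valiant~\cite{HPV77} showed that a multi-tape machine can be made \emph{block-respecting}, so that its run is described by a graph of bounded degree. Paul, Pippenger, Szemer\'edi and Trotter~\cite{PPST83} showed that such graphs have \emph{segregators}: small sets of vertices whose removal leaves every vertex with few predecessors. They used this to separate deterministic from non-deterministic linear time.

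That separation ends with a diagonalization, which does not apply when the machine has unrestricted advice. Mittal and Raz combined the same two tools with a combinatorial hardness property that is insensitive to advice.

\subsection{Block Rigidity}

Consider a function whose input and output both consist of $k$ blocks of $n$ bits. It is \emph{$(r,s)$-block-rigid} if there is no set of inputs of density at least $2^{-r}$ on which each output block is determined by $s$ input blocks (Definition~\ref{def:rigid}). For $n=1$ it is called \emph{$(r,s)$-rigid}; this is an analogue of Valiant's matrix rigidity~\cite{Val77}. We write $f^{\otimes n}$ for the map that applies $f:\bits^k\to\bits^k$ to each row of an $n\times k$ matrix, the columns being the blocks.

\begin{conjecture}[\cite{MR21}]\label{conj:amp}
For some absolute constant $c>0$, whenever $f:\bits^k\to\bits^k$ is $(r,s)$-rigid, $f^{\otimes n}$ is $(cnr,cs)$-block-rigid for all $n\in\N$.
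\end{conjecture}

The main theorem of~\cite{MR21} is the following.

\begin{theorem}\label{thm:main}
Suppose that Conjecture~\ref{conj:amp} holds, and let $t:\N\to\N$ satisfy $t(m)=\omega(m)$. Then there is an explicit $F:\bits^*\to\bits^*$ such that, on inputs of length $m$:
\begin{enumerate}[nosep]
\item $F$ has at most $m$ output bits.
\item Some deterministic multi-tape Turing machine computes $F$ in time $O(t(m))$.
\item No such machine computes $F$ in time $O(m)$, even with advice.
\end{enumerate}
\end{theorem}

Its substance lies in an unconditional statement.

\begin{theorem}\label{thm:rigid}
Let $\epsilon>0$ be a constant and $k=k(n)=\omega(1)$. Let $F_n:\bits^{nk}\to\bits^{nk}$ be a family of $(\epsilon nk,\epsilon k)$-block-rigid functions. Every deterministic multi-tape Turing machine that computes this family with advice takes time $\Omega(nk\log^*k)$.
\end{theorem}

Theorem~3 of~\cite{MR21} excludes time $O(nk)$, under the further assumption $k=2^{o(n)}$. In Section~\ref{sec:tm} we prove Theorem~\ref{thm:rigid} and deduce Theorem~\ref{thm:main} from it.

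\paragraph{Comparison with the earlier proof.}
The only earlier proof we know is that of~\cite{MR21} together with the results it cites. It first makes the machine block-respecting and shows that the computation graph is a union of a few outerplanar graphs. It then picks one of a tower of nested partitions of time and deletes the edges charged to it. Next it contracts the parts, bounds the average degree by outerplanarity, and deletes the parts of large in-degree. Finally it translates the resulting segregator back into a statement about the machine.

We keep two ideas of~\cite{PPST83}: the pigeonhole choice from a tower of partitions, and the bound $(\text{in-degree})^{\text{depth}}$ on the number of dependencies. Cutting time and tape into pieces comes from~\cite{HPV77}, and fixing a popular transcript comes from~\cite{MR21}.

Our change is to choose the time scale \emph{first}, by counting visited cells in the unmodified run, and to cut the tapes \emph{afterwards}, at a size suited to that scale. The in-degree is then small automatically. This removes the simulation, the planarity argument, the contraction and the second deletion. The quantity we bound is a form of the \emph{overlap} of Cook and Aanderaa~\cite{CA69}. Adleman and Loui~\cite{AL81} used overlap in a similar spirit to reprove the time-versus-space theorem of~\cite{HPV77}.

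\paragraph{The time bound $t$.}
The hard function has a parameter $k$ that depends on $t$, and the machine in item~2 has to know it. In~\cite{MR21} the input is promised to carry the correct $k$. Section~\ref{sec:tm} proves Theorem~\ref{thm:main} for every $t$ under such a promise, and for every time-constructible $t$ with no promise. With no promise and arbitrary $t$, items~2 and~3 can contradict each other, so that reading of the theorem holds only if Conjecture~\ref{conj:amp} is false. Section~\ref{sec:amp} shows that it is, so the theorem holds on every reading.

\subsection{Parallel Repetition}

Raz~\cite{Raz98} proved that parallel repetition decreases the value of a two-player game exponentially, if that value is below one. This was recently extended to any number of players, with a rate that depends on the game~\cite{Gem26}; see the exposition of Mittal~\cite{Mit26}. That work also shows that, for general games with four or more players, the rate must depend on the size of the question sets.

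Mittal and Raz conjectured that for one special family of games, $n$ repetitions take value $v$ to at most $v^{cn}$, with $c$ absolute. They observed that this implies Conjecture~\ref{conj:amp}, and we recall why in Section~\ref{sec:par}. The next theorem, proved in Section~\ref{sec:amp}, refutes both conjectures.

\begin{theorem}\label{thm:false}
For every $\epsilon>0$ there is $k_0$ such that, for all $n,k\ge k_0$ and all $f:\bits^k\to\bits^k$, the function $f^{\otimes n}$ is not $(\epsilon nk,\epsilon k)$-block-rigid.
\end{theorem}

The proof applies the coded caching scheme of Maddah-Ali and Niesen~\cite{MN14} twice. We know of no earlier refutation of these conjectures. It follows that Theorem~\ref{thm:main} is vacuous, although our proof in Section~\ref{sec:tm} makes no use of this. Theorem~\ref{thm:rigid} is not vacuous, since block-rigid functions exist.

\subsection{Open Problems}

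\begin{enumerate}
\item Is there a polynomial-time computable family that satisfies the hypothesis of Theorem~\ref{thm:rigid}? By Theorem~\ref{thm:false}, it cannot have the form $f^{\otimes n}$.
\item Can the factor $\log^*k$ in Theorem~\ref{thm:rigid} be improved?
\end{enumerate}

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$, and $\binom Ad$ for the family of $d$-element subsets of $A$. Logarithms are to base~2, and $\log^*k$ is the number of times the logarithm must be applied to $k$ to reach a value at most~1. A string $x\in\bits^{nk}$ is a sequence of $k$ \emph{blocks} of $n$ consecutive bits, which we also view as the columns of an $n\times k$ matrix. For $S\subseteq[k]$, the list of blocks with index in $S$ is $x|_S$.

A \emph{machine} is a deterministic Turing machine with finitely many one-dimensional tapes. Each tape has one head, which starts at cell~0. In one step the machine reads and rewrites the scanned cells, changes state, and moves each head by at most one cell. We say that the step \emph{visits} the cells it reads. A machine that has halted performs steps that change nothing.

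A machine \emph{computes $F:\bits^{nk}\to\bits^{nk}$ with advice in time $\tau$} if, when started with $x$ in a fixed interval of cells, it has $F(x)$ in a fixed interval of cells after $\tau$ steps. The initial contents of all cells outside the input interval are arbitrary, but do not depend on $x$. This covers machines with separate input, advice and output tapes.

\section{Rigidity and Block Rigidity}

\begin{definition}[\cite{MR21}]\label{def:rigid}
A map $g:\bits^{nk}\to\bits^{nk}$ is \emph{$s$-local} if it has the form $g(x)=(g_1(x|_{S_1}),\dots,g_k(x|_{S_k}))$, where $|S_j|\le s$ and $g_j$ outputs one block. A function $F:\bits^{nk}\to\bits^{nk}$ is \emph{$(r,s)$-block-rigid} if it agrees with every $s$-local map on fewer than $2^{nk-r}$ inputs. When $n=1$ we call it \emph{$(r,s)$-rigid}.
\end{definition}

The property is preserved when $r$ or $s$ is decreased. As in~\cite{MR21}, counting gives rigid functions.

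\begin{proposition}\label{prop:exist}
For all large $k$ there is a $(k/3,k/3)$-rigid function $f:\bits^k\to\bits^k$.
\end{proposition}

\begin{proof}
Let $u=\lceil 2^{2k/3}\rceil$. A uniformly random $f$ agrees with a given map on at least $u$ inputs with probability at most $\binom{2^k}{u}2^{-ku}\le 1/u!\le 2^{1-u}$. The number of $(k/3)$-local maps is at most $2^{k^2+k2^{k/3}}$, which is less than $2^{u-1}$ for large $k$.
\end{proof}

Applied with $nk$ in place of $k$, the proposition also gives $(nk/3,k/3)$-block-rigid functions.

\section{Parallel Repetition}\label{sec:par}

Fix $f:\bits^k\to\bits^k$ and a tuple $\mathcal S=(S_1,\dots,S_k)$ of subsets of $[k]$ of a common size. In the game $\GS$, a uniform $x\in\bits^k$ is drawn, and player $j$ sees $x|_{S_j}$ and guesses bit $j$ of $f(x)$. The value $\val(\GS)$ is the largest probability with which all the guesses can be right. In the $n$-fold repetition $\GS^{\otimes n}$, player $j$ sees the blocks $x|_{S_j}$ of a uniform $x\in\bits^{nk}$ and guesses block $j$ of $f^{\otimes n}(x)$.

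\begin{conjecture}[\cite{MR21}]\label{conj:par}
For some absolute constant $c>0$, all $f$, $\mathcal S$ and $n$ satisfy $\val(\GS^{\otimes n})\le\val(\GS)^{cn}$.
\end{conjecture}

\begin{observation}[\cite{MR21}]\label{obs:par}
Conjecture~\ref{conj:par} implies Conjecture~\ref{conj:amp}.
\end{observation}

\begin{proof}
We may assume $c\le1$ and $s\le k$. The $s$-local maps are exactly the strategies for the games with sets of size $\lfloor s\rfloor$. If $f$ is $(r,s)$-rigid, each of these games has value below $2^{-r}$, so its repetition has value below $2^{-cnr}$. Thus $f^{\otimes n}$ is $(cnr,s)$-block-rigid, and hence $(cnr,cs)$-block-rigid.
\end{proof}

\section{Turing Machine Lower Bounds}\label{sec:tm}

The main work of the paper is the following theorem.

\begin{theorem}\label{thm:local}
For every machine $M$ there is a constant $C$ with the following property. If $k\ge C$, and $M$ computes $F:\bits^{nk}\to\bits^{nk}$ with advice in time $\tau\ge nk$, then $F$ is not
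$\bigl(\frac{C\tau}{\log^*k},\frac{C\tau}{n\log^*k}\bigr)$-block-rigid.
\end{theorem}

\begin{proof}
Let $M$ have $h$ tapes. Implied constants depend only on $M$. For an integer $q\ge1$, put
\[
D=h(q+2),\qquad K_0=1,\qquad K_{\ell+1}=D^{K_\ell}.
\]
The $K_\ell$ are increasing powers of $D$, so each divides the next. Since $D^y\le 2^{2^y}$ for $y\ge D$, we have $\log^*K_q=O(q)$. Take the largest $q$ with $qK_q\le\sqrt k$; then $q=\Omega(\log^*k)$. Round $\tau$ up to a multiple $T\le2\tau$ of $qK_q$, and consider the first $T$ steps of $M$ on an input $x$.

\medskip\noindent\emph{Step 1: choosing a scale.}
For $0\le\ell\le q$, cut the run into $K_\ell$ time intervals of equal length. Count the distinct cells visited in each interval, and let $V_\ell$ be the sum of these counts. Since $0\le V_\ell\le hT$, there is an $\ell<q$ with
\[
V_{\ell+1}-V_\ell\le hT/q .
\]
Call the $K_\ell$ longer intervals \emph{phases} and the $K_{\ell+1}$ shorter ones \emph{segments}. Cut every tape, starting from cell~0, into \emph{pages} of $b=T/(qK_{\ell+1})$ consecutive cells. A segment then lasts $qb$ steps.

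The cells that a segment visits on one tape form an interval, and an interval of $v$ cells meets at most $v/b+2$ pages. So each segment visits at most $D$ pages. For the same reason, there are at most $V_{\ell+1}/b+2hK_{\ell+1}$ pairs $(\sigma,P)$ in which segment $\sigma$ visits page $P$.

Call such a pair a \emph{revisit} if an earlier segment of the same phase also visits $P$. Each phase has exactly one non-revisit for every page it visits, so there are at least $V_\ell/b$ non-revisits. The number $R$ of revisits therefore satisfies
\begin{equation}\label{eq:revisit}
bR\;\le\;V_{\ell+1}-V_\ell+2hK_{\ell+1}b\;\le\;3hT/q .
\end{equation}

\medskip\noindent\emph{Step 2: fixing a record.}
The \emph{record} of $x$ consists of:
\begin{enumerate}[label=(\roman*),nosep]
\item the index $\ell$;
\item for each segment, the state and head positions at its start, and the endpoints of the interval it visits on each tape;
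\item for each revisit $(\sigma,P)$, the contents of $P$ at the start of $\sigma$.
\end{enumerate}
Parts (i) and (ii) take $O(K_q\log T)$ bits, which is $O(T/q)$ because $qK_q\le\sqrt T$. They determine the list of revisits, so part (iii) takes $O(T/q)$ bits by~\eqref{eq:revisit}. Hence some set $X$ of at least $2^{nk-O(T/q)}$ inputs has a common record. From now on $x$ ranges over $X$. In particular, which segments visit which pages no longer depends on $x$.

\medskip\noindent\emph{Step 3: tracing dependencies.}
Let $\sigma$ be a segment in phase $p\in[K_\ell]$. We claim that there is a fixed set of at most $D^p$ pages whose initial contents determine the contents, at the end of $\sigma$, of all pages that $\sigma$ visits.

We use induction on $p$. The starting state and head positions of $\sigma$ are in the record. So it suffices to know, for each of the at most $D$ pages $P$ that $\sigma$ visits, the contents of $P$ at the start of $\sigma$. There are three cases.
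\begin{itemize}[nosep]
\item If $(\sigma,P)$ is a revisit, these contents are in the record.
\item If no earlier segment visits $P$, they are the initial contents of $P$.
\item Otherwise, the last segment before $\sigma$ to visit $P$ lies in an earlier phase, and the induction hypothesis applies to that segment.
\end{itemize}
In each case at most $D^{p-1}$ initial pages suffice, which proves the claim.

Thus the final contents of any page are determined by the initial contents of at most $D^{K_\ell}=K_{\ell+1}$ pages. Since $b\ge nk/\sqrt k\ge n$, an output block meets at most two pages, and a page meets at most $b/n+2\le3b/n$ input blocks. All initial symbols outside the input are constants. So on $X$, each output block is a function of a fixed set of at most
\[
2\cdot K_{\ell+1}\cdot\frac{3b}{n}=\frac{6T}{qn}
\]
input blocks. As $T/q=O(\tau/\log^*k)$, the theorem follows.
\end{proof}

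\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $\tau$ be the larger of $nk$ and the running time. For large $n$, Theorem~\ref{thm:local} and the rigidity of $F_n$ give $\tau>(\epsilon/C)\,nk\log^*k$. This eventually exceeds $nk$, and then $\tau$ is the running time.
\end{proof}

The hard function for Theorem~\ref{thm:main} is that of~\cite{MR21}, padded so that it is defined at every length.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $m$, let $k$ be the largest integer with $4^km\le\min\{t(m),m^2\}$, and let $n=\lfloor m/(2k)\rfloor$. Then $k\to\infty$ as $m\to\infty$, and
\[
m/4\le nk\le m/2,\qquad k2^k+k+1\le m/2 .
\]
Read an $m$-bit input as a string $x\in\bits^{nk}$, followed by the truth table of some $f:\bits^k\to\bits^k$, followed by at least $k+1$ bits of padding. Let $F$ output $f^{\otimes n}(x)$. For the finitely many smaller $m$, let $F$ output the empty string. Item~1 is clear.

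For item~3, suppose that $M$ computes $F$ with advice in time $O(m)$. Fix the padding arbitrarily, and fix $f$ to be the function of Proposition~\ref{prop:exist}. These bits now count as advice, so $M$ computes $f^{\otimes n}$ with advice in time $O(nk)$. By Conjecture~\ref{conj:amp}, $f^{\otimes n}$ is $(cnk/3,ck/3)$-block-rigid. For large $m$ this contradicts Theorem~\ref{thm:local}.

For item~2, a machine that knows $k$ rewrites $x$ row by row, using $k$ passes of $O(m)$ steps. It looks up each row in the table in $O(k2^k)$ steps, and restores the column order with $k$ more passes. The total time is $O(2^km)=O(t(m))$. If $t$ is time-constructible, the machine can compute $k$ within this time. For arbitrary $t$, it can read $k$ from inputs whose padding is promised to end in $01^k$; item~3 holds under this promise too, since the padding was arbitrary. The case of arbitrary $t$ with no promise is settled in the next section.
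\end{proof}

\section{Rigidity Amplification}\label{sec:amp}

This section is independent of Section~\ref{sec:tm}. The following lemma is the coded caching scheme of Maddah-Ali and Niesen~\cite{MN14}.

\begin{lemma}\label{lem:xor}
Let $A$ be a finite set and $1\le d\le|A|$. Let $z[a,B]$, for $a\in A$ and $B\in\binom Ad$, be bit strings of a common length, with $N$ bits in total. There is a message $w(z)$, of fixed length at most $N/(d+1)$, such that for every $a\in A$, all the strings $z[a,B]$ are determined by $w(z)$ and the strings $z[a',B']$ with $a\in B'$.
\end{lemma}

\begin{proof}
For each $W\in\binom A{d+1}$, the message contains the bitwise sum $\bigoplus_{a'\in W}z[a',W\setminus\{a'\}]$. Each sum has $d+1$ terms and no string occurs in two sums, which gives the length bound. If $a\in B$, then $z[a,B]$ is given. Otherwise it is the only term not given in the sum for $W=B\cup\{a\}$.
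\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Put
\[
d=\lceil 8/\epsilon\rceil,\qquad A_0=[d^3],\qquad A_1=\binom{A_0}{d},\qquad A_2=\binom{A_1}{d},\qquad k_0=\max_i|A_i| .
\]
View $x$ and $y=f^{\otimes n}(x)$ as $n\times k$ matrices. Split the columns of $y$ into groups indexed by $A_0$, the rows of both matrices into groups indexed by $A_1$, and the columns of $x$ into groups indexed by $A_2$. Make each split as even as possible. Since $n,k\ge k_0$, no group exceeds twice the average size in its split.

This cuts $y$ into submatrices $y[u,a]$ and $x$ into submatrices $x[a,B]$, where $u\in A_0$, $a\in A_1$ and $B\in A_2$. After padding its members with zeros to a common length, each of the two families has at most $4nk$ bits. Apply Lemma~\ref{lem:xor} to $y$ with $A=A_0$, and to $x$ with $A=A_1$. The two messages have at most $8nk/(d+1)\le\epsilon nk$ bits together. So both are constant on some set $X$ of at least $2^{nk-\epsilon nk}$ inputs. On $X$:
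\begin{itemize}[nosep]
\item column group $u$ of $y$ is determined by the row groups $a\ni u$ of $y$, by the lemma;
\item row group $a$ of $y$ is determined by row group $a$ of $x$, by applying $f$;
\item row group $a$ of $x$ is determined by the column groups $B\ni a$ of $x$, by the lemma.
\end{itemize}
Each $u$ lies in $d|A_1|/|A_0|$ sets $a$, and each $a$ lies in $d|A_2|/|A_1|$ sets $B$. So each column of $y$ is determined on $X$ by at most $d^2|A_2|/|A_0|=|A_2|/d$ column groups of $x$. These contain at most $2k/d\le\epsilon k$ columns.
\end{proof}

Taking $\epsilon=c/3$ and the function $f$ of Proposition~\ref{prop:exist} shows that Conjecture~\ref{conj:amp} is false. By Observation~\ref{obs:par}, so is Conjecture~\ref{conj:par}. In particular, Theorem~\ref{thm:main} holds for arbitrary $t$ with no promise on the input.

\begin{remarks}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item This last case of Theorem~\ref{thm:main} is equivalent to the failure of Conjecture~\ref{conj:amp}, by a standard argument in the style of the union theorem~\cite{MM69}. List the machines that always halt but do not run in linear time as $M_1,M_2,\dots$, with each appearing infinitely often. Choose $0=m_0<m_1<\cdots$ so that $M_j$ takes at least $j^2m_j$ steps on some input of length $m_j$. Set $t(m)=jm$ for $m_{j-1}<m\le m_j$. Then $t(m)=\omega(m)$, yet every machine that runs in time $O(t(m))$ runs in linear time. For this $t$, no total function satisfies both items~2 and~3.

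\item Lemma~\ref{lem:xor} also refutes the conjecture of~\cite{MR21} that the transposition of $n\times n$ matrices is $(cn^2,cn)$-block-rigid for some $c>0$. Index groups of columns by $A=[d^2]$ and groups of rows by $\binom Ad$. For large $n$, once a message of at most $4n^2/(d+1)$ bits is fixed, each column is determined by at most $2n/d$ rows.
\end{enumerate}
\end{remarks}

\begin{thebibliography}{PPST83}

\bibitem[AL81]{AL81}
L.~M. Adleman and M.~C. Loui.
Space-bounded simulation of multitape Turing machines.
\emph{Mathematical Systems Theory}, 14:215--222, 1981.

\bibitem[CA69]{CA69}
S.~A. Cook and S.~O. Aanderaa.
On the minimum computation time of functions.
\emph{Transactions of the AMS}, 142:291--314, 1969.

\bibitem[Gem26]{Gem26}
Gemini.
Exponential parallel repetition for all multiplayer games.
Preprint, \texttt{github.com/google/gemini-math}, 2026.

\bibitem[HPV77]{HPV77}
J.~Hopcroft, W.~Paul, and L.~Valiant.
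On time versus space.
\emph{Journal of the ACM}, 24(2):332--337, 1977.

\bibitem[MN14]{MN14}
M.~A. Maddah-Ali and U.~Niesen.
Fundamental limits of caching.
\emph{IEEE Transactions on Information Theory}, 60(5):2856--2867, 2014.

\bibitem[MM69]{MM69}
E.~M. McCreight and A.~R. Meyer.
Classes of computable functions defined by bounds on computation.
In \emph{STOC}, pages 79--88, 1969.

\bibitem[Mit26]{Mit26}
K.~Mittal.
Exponential parallel repetition for all multiplayer games: An exposition.
arXiv:2612.19512, 2026.

\bibitem[MR21]{MR21}
K.~Mittal and R.~Raz.
Block rigidity: Strong multiplayer parallel repetition implies super-linear lower bounds for Turing machines.
In \emph{ITCS}, pages 71:1--71:15, 2021. arXiv:2011.09093.

\bibitem[PPST83]{PPST83}
W.~J. Paul, N.~Pippenger, E.~Szemer\'edi, and W.~T. Trotter.
On determinism versus non-determinism and related problems.
In \emph{FOCS}, pages 429--438, 1983.

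\bibitem[Raz98]{Raz98}
R.~Raz.
A parallel repetition theorem.
\emph{SIAM Journal on Computing}, 27(3):763--803, 1998.

\bibitem[Val77]{Val77}
L.~G. Valiant.
Graph-theoretic arguments in low-level complexity.
In \emph{MFCS}, pages 162--176, 1977.

\end{thebibliography}

\end{document}
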